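\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Pmatrix}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\tr}{^\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]

\title{Higher-Order Uncoupled Dynamics that Lead to Nash Equilibrium: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In uncoupled learning, each agent adjusts its strategy without access to the utility functions of the others. Toonsi and Shamma proved that every isolated completely mixed-strategy Nash equilibrium (NE) of a game with pairwise interactions is locally stable under some uncoupled higher-order gradient play dynamics. Their proof invokes the necessary and sufficient conditions for decentralized stabilization. We give a one-page proof of the full theorem that uses only determinants and the continuity of eigenvalues. The proof also identifies the dynamics. It suffices for players to anticipate their payoffs, using a common forecast horizon and one time constant, possibly negative, for each strategy coordinate.
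\end{abstract}

\section{Introduction}

A basic question about learning in games is whether agents who see only their own payoffs can settle at a Nash equilibrium (NE). Reference \cite{hart2003} gave a negative answer for uncoupled dynamics whose only state is the strategy profile. Reference \cite{shamma2005} then showed that auxiliary states change the picture. If agents respond to a short-term forecast, computed by a filter with a small positive time constant, then the counterexample of \cite{hart2003} becomes stable, as do other equilibria that meet certain eigenvalue conditions.

The general statement is due to Toonsi and Shamma \cite[Theorem~4.1]{toonsi2023}: every isolated completely mixed-strategy NE is stabilized by some higher-order gradient play dynamics. Their proof treats the players as control stations and checks a rank condition for every partition of the players. The existence of the dynamics then comes from the theory of decentralized stabilization \cite{wang1973,davison1990}. Reference \cite{toonsi2025} takes the same route for replicator dynamics in general finite games. We know of no other proof.

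In this paper, we prove the theorem directly. We write down anticipatory dynamics with a forecast horizon $\gamma$ and a diagonal matrix $T$ of time constants, and we examine the \emph{inverse} of the resulting dynamics matrix. In the inverse, $\gamma$ shifts half of the eigenvalues to the left and $T$ merely rescales the remaining rows. The other half of the eigenvalues can then be moved into the left half-plane one at a time.

Several ingredients come from earlier work. The anticipatory term is that of \cite{shamma2005}. Rescaling one row at a time is the classical argument of Fisher and Fuller \cite{fisher1958} (see also \cite{ballantine1970}, and \cite{sun2023} for its uses in decentralized control). We prove the version we need as Lemma~\ref{lem:rows}. Reference \cite{wan2010} is close in spirit, in that it stabilizes networks of double integrators with local filters that approximate derivatives. Reference \cite{pyragas2002} uses a deliberately unstable filter to stabilize saddle points. Our contribution is the reduction to the matrix $S_\gamma$ in \eqref{eq:inverse}. The Fisher--Fuller argument never applies to the game matrix itself, whose diagonal is zero, but it applies to $S_\gamma$ at every isolated completely mixed-strategy NE.

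Section~2 sets up the games and the dynamics. Section~3 contains the whole proof. Section~4 gives an example and an extension, and Section~5 concludes.

\section{Payoff-Based Learning Dynamics}

We recall the model of \cite{toonsi2023}.

\subsection{Finite Games}

Player $i\in\{1,\dots,n\}$ chooses $x_i$ in the probability simplex $\Delta(k_i)\subset\mathbb{R}^{k_i}$ and receives the utility $x_i\tr p_i$, where
$$p_i=\sum_{j\ne i}M_{ij}x_j$$
is its payoff vector. Let $x^*$ be a completely mixed-strategy NE, so that all entries of $x^*$ are positive and each $p_i$ is a multiple of the all-ones vector $\one$ at $x^*$.

Let the columns of $N_i$ be an orthonormal basis of $\one^\perp\subset\mathbb{R}^{k_i}$, and write $x_i=x_i^*+N_iw_i$. The stacked vector $w$ has dimension $\ell=\sum_i(k_i-1)$. The vectors $N_i\tr p_i$ stack to $\M w$, where $\M$ is the $\ell\times\ell$ matrix with blocks
$$\M_{ij}=N_i\tr M_{ij}N_j\quad(i\neq j),\qquad \M_{ii}=0.$$
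As in \cite{toonsi2023}, the NE is \emph{isolated} when $\M$ is non-singular.

\subsection{Higher-Order Gradient Play}

Each player has auxiliary states $(\xi_i,v_i)$ and follows
\begin{equation}\label{eq:hogp}
\begin{aligned}
\dot x_i&=-x_i+\Pi_\Delta\big[x_i+p_i+N_i(G_i\xi_i+H_iy_i)\big],\\
\dot\xi_i&=E_i\xi_i+F_iy_i,\\
\dot v_i&=y_i,\qquad\text{where } y_i=N_i\tr p_i-v_i.
\end{aligned}
\end{equation}
Here $\Pi_\Delta$ is the Euclidean projection onto the simplex, and $E_i,F_i,G_i,H_i$ are constant real matrices. The only input to player $i$ is $p_i$, so the dynamics are uncoupled.

\subsection{Local Stability Analysis}

The projection of $x_i+a$ onto the affine hull of the simplex is $x_i+N_iN_i\tr a$. For states near $(x,\xi,v)=(x^*,0,0)$ and the vector $a$ that appears in \eqref{eq:hogp}, this point lies in the simplex, and hence equals $\Pi_\Delta[x_i+a]$. The collective dynamics near the NE are therefore exactly
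\begin{equation}\label{eq:loop}
\dot w=\M w+G\xi+Hy,\qquad \dot\xi=E\xi+Fy,\qquad \dot v=y=\M w-v,
\end{equation}
where $E,F,G,H$ are block diagonal with blocks $E_i,F_i,G_i,H_i$. In the state $(w,\xi,v)$, the dynamics matrix is
\begin{equation}\label{eq:J}
J=\Pmatrix{(I+H)\M&G&-H\\ F\M&E&-F\\ \M&0&-I}.
\end{equation}
We call a matrix \emph{stable} if all of its eigenvalues have negative real parts. If $J$ is stable, then $(x^*,0,0)$ is locally exponentially stable under \eqref{eq:hogp}.

\section{Uncoupled Dynamics that Lead to Mixed-Strategy NE}

\subsection{Stabilization through Row Scaling}

For a square matrix $S$, let $S^{[k]}$ denote its upper-left $k\times k$ submatrix.

\begin{Lemma}[after \cite{fisher1958}]\label{lem:rows}
Let $S$ be a real $m\times m$ matrix such that $S^{[\ell]}$ is stable and $\det S^{[k]}\ne0$ for $\ell<k\le m$. Then $\diag(I_\ell,T)\,S$ is stable for some real non-singular diagonal matrix $T$.
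\end{Lemma}

\begin{proof}
We add one row and column at a time, starting from $k=\ell$ and $D=I_\ell$. Suppose that $D$ is diagonal and non-singular and that $DS^{[k]}$ is stable, with $k<m$. Set
$$A(\tau)=\diag(D,\tau)\,S^{[k+1]}.$$
The last row of $A(0)$ is zero, so its eigenvalues are $0$ and those of $DS^{[k]}$. By continuity, for small real $\tau$, at least $k$ of the $k+1$ eigenvalues of $A(\tau)$, counted with multiplicity, have negative real parts. Since $\det(-A(\tau))$ is a nonzero constant times $\tau$, we can pick such a $\tau\neq0$ with $\det(-A(\tau))>0$.

If the remaining eigenvalue had nonnegative real part, it would be real, because non-real eigenvalues come in conjugate pairs. It would then force $\det(-A(\tau))\le0$. Hence $A(\tau)$ is stable, and we continue with $\diag(D,\tau)$ in place of $D$.
\end{proof}

\subsection{Stabilization through Anticipation}

For a scalar $\gamma$ and a real non-singular diagonal $\ell\times\ell$ matrix $T$, take
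\begin{equation}\label{eq:choice}
E=-T^{-1},\qquad F=I-T^{-1},\qquad G=H=\gamma T^{-1}.
\end{equation}
These matrices are diagonal, so they define uncoupled dynamics \eqref{eq:hogp} with $\xi_i\in\mathbb{R}^{k_i-1}$. The first sentence of the following theorem is \cite[Theorem~4.1]{toonsi2023}.

\begin{Theorem}\label{thm:main}
If $\M$ is non-singular, then some uncoupled higher-order gradient play dynamics make $J$ stable. In fact, for every sufficiently large $\gamma$, there is a $T$ for which \eqref{eq:choice} does so.
\end{Theorem}

\begin{proof}
Replace the state $(w,\xi,v)$ by $(q,\eta,v)$, where
$$q=\M w,\qquad \eta=\xi+y=\xi+q-v.$$
This change of variables is invertible because $\M$ is. Under \eqref{eq:choice}, the equations \eqref{eq:loop} give
$$\M^{-1}\dot q=q+\gamma T^{-1}\eta,\qquad \dot\xi=y-T^{-1}\eta,\qquad \dot y=\dot q-y.$$
Adding the last two equations gives $T^{-1}\eta=\dot q-\dot\eta$. Substituting this into the first, we obtain
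\begin{equation}\label{eq:inverse}
\Pmatrix{q\\ \eta}=R\Pmatrix{\dot q\\ \dot\eta},\qquad
R=\Pmatrix{I&0\\0&T}\underbrace{\Pmatrix{\M^{-1}-\gamma I&\gamma I\\ I&-I}}_{S_\gamma}.
\end{equation}

We check that $S_\gamma$ satisfies the hypotheses of Lemma~\ref{lem:rows} for all large $\gamma$. First, $S_\gamma^{[\ell]}=\M^{-1}-\gamma I$ is stable once $\gamma>\Vert\M^{-1}\Vert$. Second, for $\ell<k\le2\ell$, the minor $\det S_\gamma^{[k]}$ is a polynomial in $\gamma$. At $\gamma=0$ the matrix is block triangular, and the minor equals $\pm\det\M^{-1}\ne0$. So each of these minors vanishes for only finitely many $\gamma$.

The lemma now provides a $T$ for which $R$ is stable. Then $R^{-1}$ is stable as well, since $\mathrm{Re}[1/\lambda]$ and $\mathrm{Re}[\lambda]$ have the same sign. By \eqref{eq:inverse}, the pair $(q,\eta)$ evolves on its own with dynamics matrix $R^{-1}$, and the remaining equation is $\dot v=q-v$. Thus $J$ is similar to a block triangular matrix with diagonal blocks $R^{-1}$ and $-I$, and so $J$ is stable.
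\end{proof}

\subsection{Discussion}

The choice \eqref{eq:choice} has a simple meaning. Let $T_i$ be the block of $T$ that belongs to player $i$, and set $z_i=v_i-\xi_i$. For any payoff stream, \eqref{eq:hogp} gives
$$T_i\dot z_i=N_i\tr p_i-z_i,\qquad \dot x_i=-x_i+\Pi_\Delta\big[x_i+p_i+\gamma N_i\dot z_i\big].$$
These are anticipatory dynamics in the sense of \cite{shamma2005}, except that the time constants may differ in size and sign. Formally setting $T=0$ gives a forecast based on exact derivatives, and \eqref{eq:inverse} reduces to $q=(\M^{-1}-\gamma I)\dot q$, which is stable for large $\gamma$. Each step of Lemma~\ref{lem:rows} replaces one exact derivative by a filter without losing stability. As in \cite{toonsi2023}, the parameters depend on the game, while the running dynamics use only each player's own payoffs.

A negative time constant makes $E$ unstable, and this cannot always be avoided. For arbitrary $E,F,G,H$, subtracting $H$ and $F$ times the last block row of \eqref{eq:J} from the first and second block rows shows that
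$$\det(-J)=\det(-\M)\det(-E).$$
So if $\det(-\M)<0$, every stabilizing choice has an $E$ with a positive real eigenvalue. This is the parity obstruction of \cite{pyragas2002}. Versions of it for games appear in \cite[Section~6]{toonsi2023} and \cite{abdelraouf2026}.

\section{An Example and an Extension}

\subsection{The Coordination Game}

Take two players with two actions each and $M_{12}=M_{21}=I$. With $N_1=N_2=(1,-1)\tr/\sqrt2$, the mixed-strategy NE has
$$\M=\Pmatrix{0&1\\1&0},\qquad \det(-\M)=-1,$$
so a negative time constant is required. For $\gamma=3$ and $T=\diag(-1,\tfrac12)$,
$$\det(sI-J)=(s+1)^2\,(s^4+s^3+12s^2+11s+2).$$
The first column of the Routh array of the quartic is $(1,1,1,9,2)$, so $J$ is stable.

\subsection{General Finite Games and Replicator Dynamics}

The proof of Theorem~\ref{thm:main} used nothing about $\M$ except its invertibility. It therefore also gives the local stabilization result for replicator dynamics in \cite{toonsi2025}.

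In a general finite game, $p_i$ is a multilinear function of the other players' strategies. Let $\M$ now denote the Jacobian at $w=0$ of the map $w\mapsto(N_i\tr p_i)_{i=1}^n$. Higher-order replicator dynamics replace the first equation of \eqref{eq:hogp} by
$$\dot x_i=Q(x_i)\big(p_i+N_i(G_i\xi_i+H_iy_i)\big),\qquad Q(x_i)=\diag(x_i)-x_ix_i\tr.$$

\begin{Proposition}\label{prop:general}
Let $x^*$ be a completely mixed-strategy NE of a finite game, with $\M$ non-singular. Let each player use either higher-order gradient play or higher-order replicator dynamics. Then parameters of the form \eqref{eq:choice} can be chosen so that $(x^*,0,0)$ is locally exponentially stable.
\end{Proposition}

\noindent Appendix~\ref{app:general} reduces this to Theorem~\ref{thm:main}.

\section{Concluding Remarks}

We obtained the theorem of \cite{toonsi2023} from one change of variables and one induction on the rows of a matrix. The dynamics are anticipatory, and each $\xi_i$ has the same dimension as the player's strategy space. As in the original theorem, the conclusion is local. The induction may produce time constants of very different sizes, and we have not tried to minimize the number that are negative. It would be interesting to know for which games all of them can be taken positive.

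\appendix

\section{Proof of Proposition~\ref{prop:general}}\label{app:general}

Write $u_i=G_i\xi_i+H_iy_i$. Near the equilibrium, a gradient player satisfies $\dot w_i=N_i\tr p_i+u_i$. Since $Q(x_i)\one=0$ on the simplex, a replicator player satisfies
$$\dot w_i=N_i\tr Q(x_i)N_i\,(N_i\tr p_i+u_i).$$
The factor $N_i\tr p_i+u_i$ vanishes at the equilibrium, so the linearized dynamics are
$$\dot w=B(\M w+G\xi+Hy),\qquad \dot\xi=E\xi+Fy,\qquad \dot v=y=\M w-v,$$
where $B$ is block diagonal with $B_i=I$ or $B_i=N_i\tr Q(x_i^*)N_i$.

The quantity $a\tr Q(x_i^*)a$ is the variance of the entries of $a$ under the distribution $x_i^*$, and it is positive for every nonzero $a\in\one^\perp$. Hence $B$ is non-singular. In the variable $B^{-1}w$, the linearized dynamics are \eqref{eq:loop} with the non-singular matrix $\M B$ in place of $\M$. The proof of Theorem~\ref{thm:main} makes them stable. The vector field is smooth near the equilibrium, so Lyapunov's indirect method gives local exponential stability. \qed

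\end{document}
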